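\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{L\"uroth's theorem for perfectoid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a complete algebraically closed nonarchimedean field of residue characteristic $p$, and let $L$ be the completion of $C(t^{1/p^\infty})$ for a Gauss norm. We prove that every closed subfield of $L$ properly containing $C$ is the completion of either $C(s)$ or $C(s^{1/p^\infty})$ for some $s$; this solves the L\"uroth problem for $L$ in both equal and mixed characteristic. The same conclusion holds for one-dimensional subfields of the analogous field in several variables.
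\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an algebraically closed field, complete for a nonarchimedean absolute value (possibly trivial), with residue field of characteristic $p>0$. The characteristic of $C$ itself may be $0$ or $p$. A nonzero element $s$ of an extension of a valued field $B$ is \emph{Gaussian} over $B$ if
\[
\Bigl| \sum_i b_i s^i \Bigr| = \max_i |b_i| |s|^i
\]
for all finite sums with $b_i \in B$. We call a complete extension of $C$ \emph{rational} if it equals the completion $\widehat{C(s)}$ for some $s$ which is Gaussian over $C$, and we then call $s$ a \emph{coordinate}. L\"uroth's theorem carries over to rational fields without much trouble. A closed subfield properly containing $C$ has finite index, and the stability theorem \cite{kuhlmann} shows that one obtains a coordinate on it by lifting a generator of its residue field or value group.

The perfectoid counterpart of a rational field is the completion of
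\[
C(s^{1/p^\infty}) = C(s, s^{1/p}, s^{1/p^2}, \dots)
\]
with $s$ Gaussian; we call such a field \emph{perfectly rational}. For example, if $C=k$ is trivially valued and $|t|<1$, we get the completed perfect closure $k((t^{1/p^\infty}))$ of $k((t))$. For these fields the preceding argument breaks down. The series
\[
t + t^{1+1/p}, \qquad \sum_{n \geq 0} t^{n + 1/p^n}
\]
have the same leading term as $t$, but it follows from \cite[Theorem~1]{kedlaya} that each generates a proper closed perfect subfield of $k((t^{1/p^\infty}))$, and that the second of these subfields has infinite index. Thus a generator cannot be recognized from its leading term, and there is no finite degree on which to induct.

L\"uroth's theorem nonetheless remains true, as does its extension to several variables due to Igusa \cite{igusa}. Fix positive real numbers $r_1, \dots, r_d$, and let $L$ be the completion of $C(t_1^{1/p^\infty}, \dots, t_d^{1/p^\infty})$ for the Gauss norm with $|t_j| = r_j$. An element is \emph{topologically algebraic} over a subfield $B$ of $L$ if it is a limit, in a completed algebraic closure of $L$, of elements algebraic over $B$. Following \cite{temkin-degree}, a closed subfield $F \supsetneq C$ has \emph{topological transcendence degree $1$} if for all $x,y \in F$, either $x$ is topologically algebraic over $C(y)$ or vice versa.

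\begin{theorem} \label{T:main}
Let $F$ be a closed subfield of $L$ properly containing $C$. Suppose either that $d=1$, or that $F$ has topological transcendence degree $1$. Then $F$ is rational or perfectly rational.
\end{theorem}

We do not assume that $F$ is perfect or perfectoid, or that it is topologically finitely generated. In particular, part of the assertion is that if $F$ is not rational, then it contains a nonconstant element together with a full system of $p$-power roots. For power series one may allow any perfect coefficient field, and the resulting classification is as follows.

\begin{corollary} \label{C:series}
Let $k$ be a perfect field of characteristic $p$. The closed subfields of $k((t^{1/p^\infty}))$ properly containing $k$ are the fields $k((s))$ and $k((s^{1/p^\infty}))$ with $0<|s|<1$. Two elements $s, s'$ define the same field of the second kind if and only if $s' = f(s)^{p^m}$ for some $m \in \ZZ$ and some $f \in k^\times T + T^2 k[[T]]$.
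\end{corollary}

To our knowledge, the L\"uroth problem for these fields has not been treated before, nor posed in print as a conjecture. The closest earlier results are of two kinds. On one hand, Matignon and Reversat \cite{mr} showed that the completed \emph{algebraic} closure of $k((t))$ admits nonsurjective continuous $k$-endomorphisms (see also \cite{kt, temkin-degree}). That field therefore has nonconstant elements over which it is not topologically algebraic; Lemma~\ref{L:algebraic} below shows that a perfectly rational field has none. On the other hand, the theory of the field of norms \cite{wintenberger} produces a power series field from an infinite extension of a local field, provided that the extension is arithmetically profinite. In Theorem~\ref{T:main} there is no hypothesis on ramification, and in general no discretely valued field over which $F$ is topologically algebraic.

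For subfields of higher dimension, unirational surfaces which are not rational already give obstructions at the level of residue fields. We do not know whether there are others.

\begin{question}
Let $F$ be a perfectoid subfield of $L$ containing $C$, with the same value group and residue field as $L$. Is $F$ isomorphic to $L$ over $C$?
\end{question}

Theorem~\ref{T:main} gives an affirmative answer for $d=1$. Its proof uses the fact that two coordinates on a rational subfield with the same leading term have the same modulus of continuity. This has no evident analogue for $d=2$: in characteristic $p$, if $r_1=r_2=1$ and $0<|c|<1$, then for every $n$ the pair
\[
t_1 + c\, t_2^{1/p^n}, \qquad t_2
\]
generates $L$ as a complete perfect field, but its modulus of continuity gets worse as $n$ grows.

\section{Proof of Theorem~\ref{T:main}}

We attach to elements of $L$ certain moduli of continuity, whose logarithmic slopes are powers of $p$. After normalization, these slopes must stabilize along the rational subfields of $F$, and this forces coordinates on such subfields to be nearly powers of one another. For finite extensions, the functions in question are the profile functions of Temkin \cite{temkin-metric}, a form of the Herbrand function. For power series, they are determined by the sequences whose behavior under composition is analyzed in \cite[\S 2]{kedlaya}. The final passage to the limit is modeled on the construction of the field of norms \cite{wintenberger}.

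Throughout, $q$ and $Q$ denote elements of $\{1, p, p^2, \dots\}$, and a tilde denotes passage to the residue field. For nonzero $x,y$, write $x \sim y$ if $|x/y-1|<1$; note that $x^q \sim y^q$ implies $x \sim y$. Say that $x \neq 0$ is \emph{transverse} to a subfield $B$ if $\dist(x,B) = |x|$, that is, if no $b \in B^\times$ satisfies $x \sim b$. Since $|C^\times|$ is divisible, after a monomial change of variables and a rescaling we may assume that $r_1 = \cdots = r_a = 1$ and that $r_{a+1}, \dots, r_d$ are multiplicatively independent modulo $|C^\times|$. Then
\begin{equation} \label{eq:invariants}
\widetilde{L} = \widetilde{C}(\tilde{t}_1^{1/p^\infty}, \dots, \tilde{t}_a^{1/p^\infty}), \qquad |L^\times|/|C^\times| \cong \ZZ[p^{-1}]^{d-a}.
\end{equation}
We use the following observations.
\begin{enumerate}
\item[(i)]
If $u$ is Gaussian over $B$, then so is every $u' \sim u$, and so is every nonzero convergent sum $g = \sum_{i \geq 1} b_i u^i$ with $b_i \in B$. Indeed, if $m \geq 1$ is the last index at which $|b_i u^i|$ is maximal, then the corresponding index for $g^j$ is $jm$, so distinct powers of $g$ cannot cancel.
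\item[(ii)]
An element is Gaussian over $C$ if and only if it is transverse to $C$. This follows by splitting polynomials into linear factors.
\item[(iii)]
For each $x \in L \setminus C$, there is $c \in C$ such that $x-c$ is Gaussian over $C$. To see this, we may move $x$ by less than $\dist(x,C)$ and so assume that it lies in $E = C(t_1^{1/q}, \dots, t_d^{1/q})$. By Abhyankar's inequality for $E/C(x)$, the field $C(x)$ has a larger value group or residue field than $C$. Hence some rational function of $x$ is transverse to $C$, and then so is one of its linear factors.
\end{enumerate}

Let $B$ be a complete extension of $C$, let $y$ be Gaussian over $B$, and put $K = \widehat{B(y)}$. The substitution $y \mapsto y(1+T)$ carries a polynomial to a power series in $T$ whose constant term has maximal absolute value among its coefficients. It thus extends to a homomorphism
\[
K \to K[[T]], \qquad x \mapsto x + \sum_{i \geq 1} D_i(x) T^i, \qquad |D_i(x)| \leq |x|.
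\]
Here $y^{-i} D_i$ is the $i$-th Hasse derivative with respect to $y$. For $x \in K^\times$ and $0 \leq \tau < 1$, put
\[
\varphi_{x,y}(\tau) = \max_{i \geq 1} |D_i(x)/x| \, \tau^i.
\]
If $u$ belongs to a complete extension of $K$ and $|u|<1$, then evaluation at $T=u$ gives the unique continuous $B$-homomorphism $S_u$ on $K$ taking $y$ to $y(1+u)$. It satisfies
\begin{equation} \label{eq:substitution}
|S_u(x)/x - 1| \leq \varphi_{x,y}(|u|) \leq |u|,
\end{equation}
and the first inequality is an equality if $u$ is Gaussian over $K$. If $u \in K$, then $S_u$ differs from the identity by a contraction and so is an automorphism of $K$. Consequently,
\begin{equation} \label{eq:generator}
y' \in K, \quad y' \sim y \quad \Longrightarrow \quad K = \widehat{B(y')}.
\end{equation}

\begin{lemma} \label{L:taylor}
For $x \in K^\times$, the following statements hold.
\begin{enumerate}
\item[(a)]
If $q$ is the largest power of $p$ dividing $i$, then $|D_i(x)| \leq |D_q(x)|$. In particular, the maximum defining $\varphi_{x,y}$ may be taken over powers of $p$.
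\item[(b)]
If $x$ is transverse to $B$, then $|D_q(x)| = |x|$ for some $q$.
\item[(c)]
Suppose that $B=C$, that $0 < \epsilon < 1$ and $\epsilon \geq |p|$, and that $|D_q(x)| \leq \epsilon |x|$ for all $q<Q$. Then there exists $z \in K$ with $|z^Q/x - 1| \leq \epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
The composition of the Hasse derivatives of orders $i-q$ and $q$ is $\binom{i}{q}$ times that of order $i$. In (a) this binomial coefficient is prime to $p$, which gives the claim.

In (b), we may replace $x$ by an equivalent element and so assume that $x = P/R$ with $P = \sum_j P_j y^j$ and $R = \sum_j R_j y^j$ in $B[y]$. If the conclusion fails, then by (a) every coefficient of the polynomial
\[
P(y(1+T)) R(y) - P(y) R(y(1+T)) \in K[T]
\]
has absolute value less than $|PR|$. The same then holds for its coefficients as a polynomial in $1+T$, which are $y^j(P_j R - R_j P)$. Choosing $j$ with $|R_j y^j| = |R|$, we obtain $|x - P_j/R_j| < |x|$, a contradiction.

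In (c), after introducing a relative error of at most $\epsilon$ we may assume that $x = P(y)/R(y^Q)$ for some polynomials $P,R$ over $C$. For $0<i<Q$ we have $|D_i(R(y^Q))| \leq |p| |R(y^Q)|$, so by (a) and the Leibniz rule, $|D_i(P)| \leq \epsilon |P|$. Suppose that $Q \nmid j$, and let $q$ be the largest power of $p$ dividing $j$. The coefficient of $y^j$ in $D_q(P)$ is $\binom{j}{q} P_j$, so $|P_j y^j| \leq \epsilon |P|$. Discarding these terms, we may assume that $P$ is also a polynomial in $y^Q$. It remains to note that any polynomial $\sum_j c_j y^{jQ}$ agrees with $(\sum_j c_j^{1/Q} y^j)^Q$ up to a relative error of at most $|p|$.
\end{proof}

We next extend this construction to $L$. Single out one variable $t = t_j$, and let $B$ be the closed subfield generated over $C$ by the $p$-power roots of the others. The fields $L_q = \widehat{B(t^{1/q})}$ have dense union in $L$. For $0<\rho<1$, put
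\[
\tau_q(\rho) = \max_{i \geq 0} |p|^i \rho^{1/(qp^i)};
\]
in characteristic $p$ this means $\rho^{1/q}$. Then $\tau_q(\rho) \to 0$ as $\rho \to 0$, and $\tau_q = \max\{\tau_{pq}^p, |p| \tau_{pq}\}$. The latter identity gives
\begin{equation} \label{eq:powers}
|w-1| \leq \tau_{pq}(\rho) \quad \Longrightarrow \quad |w^p - 1| \leq \tau_q(\rho).
\end{equation}
Together with (i), it also shows that there is a complete extension of $L$ containing elements $u_q$, Gaussian over $L$, with $|u_q| = \tau_q(\rho)$ and $(1+u_{pq})^p = 1+u_q$. The substitutions $t^{1/q} \mapsto t^{1/q}(1+u_q)$ on the fields $L_q$ are compatible, so they define an isometric embedding $\iota_\rho$ of $L$ into this extension. For $x \in L^\times$ we have $\iota_\rho(x) \sim x$, and we put
\[
\psi_x(\rho) = |\iota_\rho(x)/x - 1|.
\]
Since $\iota_\rho$ is an isometry,
\begin{equation} \label{eq:continuity}
|\iota_\rho(x)/x - \iota_\rho(x')/x'| \leq |x/x' - 1| \qquad (x \sim x').
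\end{equation}

\begin{lemma} \label{L:modulus}
Let $x \in L$ be transverse to $B$.
\begin{enumerate}
\item[(a)]
On each interval $[\rho_0, 1)$ with $\rho_0>0$, the function $\psi_x$ is the maximum of finitely many functions $c \rho^m$ with $c>0$ and $m \in p^{\ZZ}$.
\item[(b)]
There exists $e(x) \in p^\ZZ$ such that $\psi_x(\rho) \geq \rho^{e(x)}$ for all $\rho$, with equality for $\rho$ near $1$.
\item[(c)]
We have $\psi_x(\rho) \to 0$ as $\rho \to 0$.
\item[(d)]
For every nonzero $z \in \widehat{C(x)}$, we have $\psi_z = \varphi_{z,x} \circ \psi_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (ii), $x$ is Gaussian over $C$. The restriction of $\iota_\rho$ to $\widehat{C(x)}$ is $S_u$ for $u = \iota_\rho(x)/x-1$, so to prove (d) it is enough to show that $u$ is Gaussian over $L$.

Suppose first that $x \in L_q$, so that $\psi_x = \varphi_{x,t^{1/q}} \circ \tau_q$. By Lemma~\ref{L:taylor}(b), there is a least $Q$ with $|D_Q(x)| = |x|$. By Lemma~\ref{L:taylor}(a), $\varphi_{x,t^{1/q}}(\tau)$ is the maximum of $\tau^Q$ and finitely many terms $c \tau^{q'}$ with $c<1$ and $q'<Q$. Only finitely many terms contribute to $\tau_q$ on $[\rho_0,1)$, and $\tau_q(\rho) = \rho^{1/q}$ near $1$. This gives (a)--(c) with $e(x) = Q/q$. Moreover, $u$ is Gaussian by (i).

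In general, choose $\eta \in (0,1)$ and consider those $x' \in \bigcup_q L_q$ with $|x/x'-1| \leq \eta$. They are transverse to $B$. By \eqref{eq:continuity}, the functions $\psi_{x'}$ agree wherever one of them exceeds $\eta$, so $e(x')$ has a constant value $e$. If in addition $|x/x'-1| < \rho_0^e$, then for $\rho \geq \rho_0$, \eqref{eq:continuity} yields
\[
\iota_\rho(x)/x - 1 \sim \iota_\rho(x')/x' - 1.
\]
This proves (a), (b) and (d). Finally, $\psi_x \leq \max\{\psi_{x'}, |x/x'-1|\}$, which proves (c).
\end{proof}

\begin{lemma} \label{L:algebraic}
If $d=1$, then $L$ is topologically algebraic over $C(s)$ for every $s \in L \setminus C$.
\end{lemma}
\begin{proof}
Here $B=C$, and by (iii) we may assume that $s$ is Gaussian. Fix $\rho$. Since $\psi_s(\rho)>0$, we can choose $q$ and $s' \in C(t^{1/q})$ with $|s/s'-1| < \psi_s(\rho)$. By \eqref{eq:continuity},
\[
|s/s'-1| < \psi_{s'}(\rho) = \varphi_{s',t^{1/q}}(\tau_q(\rho)).
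\]
Hence the Newton polygon of $s' - s + \sum_{i \geq 1} D_i(s') T^i$ shows that this series has a zero $u$, algebraic over $L$, with $|u| \leq \tau_q(\rho)$. In other words, $S_u(s') = s$. As $t$ is algebraic over $C(s')$, the element $S_u(t) = t(1+u)^q$ is algebraic over $C(s)$. By \eqref{eq:powers}, it differs from $t$ by at most $\tau_1(\rho)|t|$. Letting $\rho \to 0$, we see that $t$ lies in the completed algebraic closure of $C(s)$. That field is complete and algebraically closed, so it contains $L$.
\end{proof}

To pass from topologically algebraic elements to algebraic ones, we use the theorem of Ax \cite{ax}: if $E$ is henselian for a real valuation, then the fixed field of $\Aut(\overline{E}/E)$ on the completion of $\overline{E}$ is the completion of the perfect closure of $E$. The next lemma is a standard consequence in characteristic $0$. It may well be known in characteristic $p$ also, but we include a proof.

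\begin{lemma} \label{L:dense}
Let $K$ be a complete nonarchimedean field which either has characteristic $0$, or has characteristic $p$ and satisfies $[K:K^p] \leq p$. Let $F$ be a closed subfield of the completion of $\overline{K}$ containing $K$. Then $F \cap \overline{K}$ is dense in $F$.
\end{lemma}
\begin{proof}
We may assume that the absolute value is nontrivial. Let $E$ be the separable closure of $K$ in $F$. Every element of $\Aut(\overline{K}/E)$ is induced by an element of $\Aut(\overline{F}/F)$, which is an isometry because $F$ is complete; so its continuous extension fixes $F$. By Ax's theorem, $F$ lies in the completed perfect closure of $E$. This finishes the proof in characteristic $0$, and also if $F$ contains the perfect closure of $E$.

Otherwise, take $q$ maximal with $E^{1/q} \subseteq F$, and let $M$ be the closure of $E^{1/q}$. The hypothesis on $K$ implies that $M^{1/p} = M(\theta)$ has degree $p$ over $M$, for some $\theta \notin F$. We show that $F = M$. If $x \in F \setminus M$, then no $p$-power power of $x$ lies in $M$, so the numbers $d_n = \dist(x, M^{1/p^n})$ are positive. They tend to $0$, whereas $\sum_n p^{-n}$ converges; therefore
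\[
\inf_n \, (d_{n+1}/d_n)^{p^n} = 0.
\]
That is, the ratio $\dist(w, M^{1/p})/\dist(w,M)$ takes arbitrarily small values for $w = x^{p^n}$. Translating and scaling by elements of $M$, we obtain a constant $c>0$ and pairs $w \in F$, $z \in M^{1/p}$ with
\[
|z| \leq 1, \qquad \dist(z,M) \geq c, \qquad |w-z| \text{ arbitrarily small}.
\]
The derivation $\partial = d/d\theta$ is an endomorphism of the finite-dimensional $M$-vector space $M^{1/p}$ with kernel $M$. Hence $|\partial z|$ is bounded below, and the operator $d/dz = (\partial z)^{-1} \partial$ is bounded, uniformly in $z$. Write $\theta = \sum_{i<p} a_i z^i$ with $a_i \in M$. Taylor's formula in degrees less than $p$ shows that the $a_i$ are bounded uniformly in $z$. The elements $\sum_{i<p} a_i w^i$ of $F$ thus come arbitrarily close to $\theta$, a contradiction.
\end{proof}

We also need two algebraic results. The first is the theorem of L\"uroth and Igusa \cite{igusa}: an intermediate field of transcendence degree $1$ in a rational function field in finitely many variables is generated by one element. The second is the stability theorem \cite[Theorem~1.1]{kuhlmann}, which implies that $C(y)$ is defectless when $y$ is Gaussian. In particular, a finite valued extension of $C(y)$ with the same value group and residue field has the same completion.

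\begin{lemma} \label{L:finite}
Let $F$ be a closed subfield of $L$ containing $C$ which is topologically algebraic over $C(s_0)$ for some $s_0 \in F \setminus C$. Then there is a Gaussian element $s \in F$ for which the set $\calK$ of finite extensions of $\widehat{C(s)}$ in $F$ has the following properties.
\begin{enumerate}
\item[(a)]
The union of the fields in $\calK$ is dense in $F$.
\item[(b)]
For $K \in \calK$, the product $q(K)$ of the residue degree and the ramification index of $K$ over $\widehat{C(s)}$ is a power of $p$. Moreover, $K$ is rational and has a coordinate $y$ with $y^{q(K)} \sim s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (iii), we may assume that $s_0$ is Gaussian, and that either $|s_0|=1$ or $|s_0| \notin |C^\times|$. Put $K_0 = \widehat{C(s_0)}$. In characteristic $p$ we have $K_0^{1/p} = K_0(s_0^{1/p})$, so Lemma~\ref{L:dense} applies to $K_0$. Hence (a) will hold whenever $\widehat{C(s)}$ is a finite extension of $K_0$.

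Let $K$ be a finite extension of $K_0$ in $F$. Then $K$ is the closure of a finite extension $E$ of $C(s_0)$. For separable extensions this follows from Krasner's lemma, and in general $K$ is the field of $q$-th roots of a separable extension of $K_0$ for some $q$. We now treat the two cases separately.
\begin{itemize}
\item
Suppose that $|s_0|=1$. Then $|E^\times| = |C^\times|$, and by \eqref{eq:invariants} and the theorem of L\"uroth and Igusa, $\widetilde{E}$ is generated over $\widetilde{C}$ by one element. By the stability theorem, any lift to $E$ of any generator is a coordinate on $K$. The separable degree of $\widetilde{K}/\widetilde{K}_0$ is bounded independently of $K$, because $\widetilde{L}$ is purely inseparable over a finitely generated extension of $\widetilde{K}_0$. Choose a field for which this degree is maximal, and let $s$ be a coordinate on it with $|s|=1$. For $K \in \calK$, the field $\widetilde{K}$ is purely inseparable over $\widetilde{C}(\tilde{s})$, so it is generated by $\tilde{s}^{1/q(K)}$. Take $y$ to be a lift of this generator.
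\item
Suppose that $|s_0| \notin |C^\times|$. Then $\widetilde{E} = \widetilde{C}$ and the group $|E^\times|/|C^\times|$ is infinite cyclic. Again any lift to $E$ of a generator is a coordinate on $K$. By \eqref{eq:invariants}, the prime-to-$p$ part of the ramification index of $K/K_0$ is bounded. Choose a field for which it is maximal, and let $s$ be a coordinate on it. For $K \in \calK$, the index $q(K)$ is a power of $p$, and there is a coordinate $y$ with $|y^{q(K)}/s| \in |C^\times|$. After multiplying $y$ by a constant, we have $y^{q(K)} \sim s$. \qedhere
\end{itemize}
\end{proof}

We now prove the conclusion of Theorem~\ref{T:main} for $F$ as in Lemma~\ref{L:finite}. If the directed set $\calK$ has a largest element, then this element equals $F$ and we are done; so assume that it does not. Call a coordinate as in Lemma~\ref{L:finite}(b) \emph{adapted}. By \eqref{eq:invariants}, the residue class or absolute value of $s$ involves some variable $t_j$. We use this variable to define $B$ and the functions $\psi_x$. Then $s$ is transverse to $B$, and hence so is every adapted coordinate. Put $e = e(s)$.

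Let $K \subseteq K'$ be fields in $\calK$ with adapted coordinates $y, y'$, and put $Q = q(K')/q(K)$. Then $y \sim (y')^Q$; by \eqref{eq:generator}, $Q=1$ only if $K=K'$. Computing the operators $D_i$ with respect to $y'$, we have $|D_Q(y)| = |y|$ and $|D_q(y)| < |y|$ for $q<Q$. Lemmas~\ref{L:taylor}(a) and~\ref{L:modulus}(d) therefore give
\begin{equation} \label{eq:tower}
\psi_y = \varphi_{y,y'} \circ \psi_{y'}, \qquad
\varphi_{y,y'}(\tau) = \max\Bigl\{ \tau^Q, \ \max_{q<Q} |D_q(y)/y| \, \tau^q \Bigr\}.
\end{equation}
Applying this to the inclusion $\widehat{C(s)} \subseteq K$, we find that $e(y) = e/q(K)$ and that
\begin{equation} \label{eq:bounds}
\rho^e \leq \psi_y(\rho)^{q(K)} \leq \psi_s(\rho).
\end{equation}

Let $\sigma_K(\rho)$ be $q(K)$ times the left derivative of $\log \psi_y$ with respect to $\log \rho$. By Lemma~\ref{L:modulus}(a,b), it belongs to $p^\ZZ$ and is at most $e$. By \eqref{eq:tower} and the chain rule, it does not depend on the choice of $y$, and
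\[
\sigma_K(\rho) \leq \sigma_{K'}(\rho).
\]
If equality holds, then $\varphi_{y,y'}(\tau) = \tau^Q$ at $\tau = \psi_{y'}(\rho)$, and so for all $q<Q$,
\begin{equation} \label{eq:small}
|D_q(y)/y| \leq \tau^{Q-q} \leq \tau^{Q(1-1/p)} = \psi_y(\rho)^{1-1/p} \leq \psi_s(\rho)^{(1-1/p)/q(K)}.
\end{equation}

Fix a sequence $\rho_n$ decreasing to $0$. A nonempty subset of $p^\ZZ$ which is bounded above has a largest element. We may thus choose $K_1 \subsetneq K_2 \subsetneq \cdots$ in $\calK$ so that $\sigma_{K}(\rho_n)$ attains its maximum over $K \in \calK$ at $K=K_n$. Put
\[
q_n = q(K_n), \qquad \delta_n = \max\{ |p|^{q_n}, \psi_s(\rho_n)^{1-1/p} \}.
\]
Then $q_n \to \infty$, and the numbers $\delta_n \in (0,1)$ decrease to $0$ by Lemma~\ref{L:modulus}(c). We claim the following.
\begin{enumerate}
\item[($*$)]
If $y$ is an adapted coordinate on $K_n$ and $K' \in \calK$ contains $K_n$, then $K'$ has an adapted coordinate $z$ with $|z^{q(K')/q_n}/y - 1| \leq \delta_n^{1/q_n}$.
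\end{enumerate}
Indeed, by maximality \eqref{eq:small} holds at $\rho = \rho_n$, so Lemma~\ref{L:taylor}(c) with $\epsilon = \delta_n^{1/q_n}$ provides $z \in K'$ satisfying the inequality. If $y'$ is an adapted coordinate on $K'$, then $z^Q \sim y \sim (y')^Q$. Hence $z \sim y'$, and $z$ is an adapted coordinate by \eqref{eq:generator}.

Using ($*$), choose adapted coordinates $s_n$ on $K_n$ successively so that
\[
|s_{n+1}^{q_{n+1}/q_n}/s_n - 1| \leq \delta_n^{1/q_n} = \tau_{q_n}(\delta_n);
\]
the equality holds because $\delta_n^{1/q_n} \geq |p|$. For $q \leq q_n$, repeated application of \eqref{eq:powers} gives
\[
|s_{n+1}^{q_{n+1}/q}/s_n^{q_n/q} - 1| \leq \tau_q(\delta_n),
\]
and for fixed $q$ the right side decreases to $0$. The limits $x_q = \lim_{n \to \infty} s_n^{q_n/q}$ therefore exist in $F$, and they satisfy
\begin{equation} \label{eq:limit}
x_{pq}^p = x_q, \qquad |x_{q_n}/s_n - 1| \leq \delta_n^{1/q_n}.
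\end{equation}
In particular each $x_q$ is Gaussian, so the closed subfield $F'$ of $F$ which they generate over $C$ is perfectly rational.

It remains to see that $F' = F$. By Lemma~\ref{L:finite}(a), it suffices to show that $F'$ contains an adapted coordinate $y$ of any given $K \in \calK$. For each $n$, put $K' = K K_n$, $q' = q(K')$ and $Q = q'/q_n$. By ($*$), there is an adapted coordinate $z$ on $K'$ with $|z^Q/s_n - 1| \leq \delta_n^{1/q_n}$. Put $w = x_{q'}/z$. By \eqref{eq:limit}, $|w^Q-1| \leq \delta_n^{1/q_n}$, whence
\[
|w-1|^Q \leq \max\{|w^Q-1|, |p|\} \leq \delta_n^{1/q_n}.
\]
By the lower bound in \eqref{eq:bounds}, it follows that
\[
|w-1| \leq \delta_n^{1/q'} \leq \psi_z(\delta_n^{1/e}).
\]
The substitution $S_{w-1}$ on $K' = \widehat{C(z)}$ takes $z$ to $x_{q'}$, so its image lies in $F'$. By \eqref{eq:substitution} and Lemma~\ref{L:modulus}(d),
\[
\dist(y,F')/|y| \leq \varphi_{y,z}(|w-1|) \leq \varphi_{y,z}(\psi_z(\delta_n^{1/e})) = \psi_y(\delta_n^{1/e}).
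\]
The right side tends to $0$ as $n \to \infty$ by Lemma~\ref{L:modulus}(c). Hence $y \in F'$, and $F = F'$ is perfectly rational.

By Lemma~\ref{L:algebraic}, this proves Theorem~\ref{T:main} for $d=1$. For general $d$, let $F$ have topological transcendence degree $1$ and fix $s_0 \in F \setminus C$. We must check that every $x \in F \setminus C$ is topologically algebraic over $C(s_0)$. By hypothesis, we need only consider the case where $s_0$ is topologically algebraic over $C(x)$. What we have just proved then applies to the closure of $C(s_0,x)$, and shows that this field embeds into a perfectly rational field. Lemma~\ref{L:algebraic}, applied to the latter field, shows that $x$ is topologically algebraic over $C(s_0)$. This completes the proof of Theorem~\ref{T:main}.

To obtain Corollary~\ref{C:series}, observe that $C$ was required to be algebraically closed only for \eqref{eq:invariants}, for (ii) and (iii), for the extraction of $Q$-th roots of constants in Lemma~\ref{L:taylor}(c), and in the proof of Lemma~\ref{L:finite}. All of these steps remain valid for $C=k$ perfect and $L = k((t^{1/p^\infty}))$. An element of $L^\times$ is transverse to $k$ exactly when its absolute value differs from $1$, and it is then Gaussian; this can be arranged by subtracting the constant term. Every finite extension of $k((s_0))$ in $L$ is discretely valued with residue field $k$, so any uniformizer is a coordinate on it, and the final rescaling in Lemma~\ref{L:finite} requires only a $p$-power root of a constant. This gives the list of subfields. The last assertion of the corollary is then \cite[Theorem~1]{kedlaya}, according to which the continuous $k$-automorphisms of $k[[s^{1/p^\infty}]]$ are the substitutions $s \mapsto f(s)^{p^m}$ with $f$ and $m$ as stated.

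\begin{thebibliography}{9}

\bibitem{ax}
J. Ax, Zeros of polynomials over local fields---the Galois action, \textit{J. Algebra} \textbf{15} (1970), 417--428.

\bibitem{igusa}
J. Igusa, On a theorem of Lueroth, \textit{Mem. Coll. Sci. Univ. Kyoto Ser. A Math.} \textbf{26} (1951), 251--253.

\bibitem{kedlaya}
K.S. Kedlaya, Automorphisms of perfect power series rings, arXiv:1602.09051.

\bibitem{kt}
K.S. Kedlaya and M. Temkin, Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves, \textit{Proc. Amer. Math. Soc.} \textbf{146} (2018), 489--495.

\bibitem{kuhlmann}
F.-V. Kuhlmann, Elimination of ramification I: the generalized stability theorem, \textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 5697--5727.

\bibitem{mr}
M. Matignon and M. Reversat, Sous-corps ferm\'es d'un corps valu\'e, \textit{J. Algebra} \textbf{90} (1984), 491--515.

\bibitem{temkin-metric}
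M. Temkin, Metric uniformization of morphisms of Berkovich curves, \textit{Adv. Math.} \textbf{317} (2017), 438--472.

\bibitem{temkin-degree}
M. Temkin, Topological transcendence degree, arXiv:1610.09162.

\bibitem{wintenberger}
J.-P. Wintenberger, Le corps des normes de certaines extensions infinies de corps locaux; applications, \textit{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
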